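\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs,geometry}
\newcommand{\bF}{\mathbb F}\newcommand{\bQ}{\mathbb Q}\newcommand{\cT}{\mathscr T}
\newcommand{\fO}{\mathfrak O}\newcommand{\fE}{\mathfrak E}\newcommand{\fD}{\mathfrak D}
\newcommand{\fP}{\mathfrak P}\newcommand{\fo}{\mathfrak o}\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\PSL}{PSL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Nrd}{Nrd}\DeclareMathOperator{\trd}{trd}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Ram}{Ram}
\newtheorem{thmABC}{Theorem}\renewcommand{\thethmABC}{\Alph{thmABC}}
\newtheorem{corABC}[thmABC]{Corollary}
\newtheorem{prop}{Proposition}\newtheorem{lem}[prop]{Lemma}\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}\newtheorem{nota}[prop]{Notation}
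\numberwithin{equation}{section}

\title[Lubotzky's question on simply transitive lattices]{Lubotzky's question and the exceptional primes for simply transitive quaternionic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lubotzky asked whether a quaternionic $\fp$-arithmetic group that is transitive on its Bruhat--Tits tree contains a simply transitive subgroup. We answer this for all orders and all primes: it does for every odd $\fp$, and at dyadic primes there is exactly one obstruction, which does occur. For maximal orders of class number one, Mendel and Yu construct simply transitive congruence lattices on products of trees away from finitely many primes. We determine exactly when such lattices exist. Of the $49$ algebras, $38$ need no restriction on the primes, and for a single tree there are three exceptions in all. We also show that class number one cannot be weakened to transitivity in their theorem.
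\end{abstract}

\maketitle

\section{Introduction}

The Ramanujan graphs of Margulis \cite{Ma88} and Lubotzky--Phillips--Sarnak \cite{LPS} are Cayley graphs because an arithmetic group of Hamilton quaternions acts simply transitively on the vertices of a tree. Lattices with this property on products of trees give Ramanujan Cayley cubical complexes in the same way \cite{JL,RSV}.

Let $B$ be a totally definite quaternion algebra over a totally real number field $K$. Let $S$ be a finite non-empty set of primes at which $B$ splits, and let $\fO\subseteq B$ be an order that is maximal at $S$. Then
\[
 \Gamma_{\fO,S}=\fO[1/S]^\times/\fo_K[1/S]^\times
 \quad\text{acts on}\quad
 \cT_S=\prod_{\fp\in S}\cT(K_\fp),
\]
the product of the Bruhat--Tits trees. Unless stated otherwise, transitivity refers to vertices. Lubotzky \cite[Remark 7.4.4]{Lu} asks whether $\Gamma_{\fO,\fp}$ has a simply transitive subgroup whenever it is transitive.

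The closest earlier result is due to Mendel and Yu \cite[Theorems A and B]{MY}. For $\fO$ maximal of class number one and $S$ avoiding a fixed finite set of primes, they find a simply transitive congruence lattice commensurable with $\Gamma_{\fO,S}$. Torsion-free families of simply transitive lattices are given by Mendel and Vdovina \cite{MV}, who also report independent work of Vast.

We first answer Lubotzky's question, with no hypothesis on the order or the prime. The lattice we obtain is a subgroup of the given one.

\begin{thmABC}\label{A}
Let $F$ be a non-archimedean local field. Let $\Gamma\leq\PGL_2(F)$ be discrete and transitive on $\cT(F)$, with vertex stabilizer $U$. Then $\Gamma$ contains a simply transitive subgroup if and only if $4\mid\#U$ or $\Gamma$ has no element of order $4$. This condition is automatic unless $F$ is a finite extension of $\bQ_2$.
\end{thmABC}

These subgroups need not be congruence subgroups, and it is congruence lattices whose congruence quotients are known to be Ramanujan \cite{JL,Bl}. Our second theorem is the sharp form of the theorem of Mendel and Yu. Kirschmer and Voight \cite{KV} show that exactly $49$ totally definite algebras have a maximal order of class number one. As in \cite{MY}, we label them by $(n,d_K,D)$: the degree and discriminant of $K$, and the norm of the discriminant of $B$.

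\begin{thmABC}\label{B}
Let $\fO\subseteq B$ be a maximal order of class number one, and let $S$ be any finite non-empty set of split primes. There is a congruence lattice commensurable with $\Gamma_{\fO,S}$ acting simply transitively on $\cT_S$, unless $B$ is one of the eleven algebras in Table~\ref{tab} and $S$ contains the whole set $\Sigma(B)$. In that case there is none.
\end{thmABC}

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
$(n,d_K,D)$ & $U$ & norms of the primes in $\Sigma(B)$ & norms of the other split primes\\
\midrule
$(1,1,7)$ & $C_2^2$ & $2,3$ & $\geq5$\\
$(2,5,1)$ & $A_5$ & $4,5,11,11,29,29,59,59$ & $9,\ 19$, or $\geq31$ and $\neq59$\\
$(2,8,1)$ & $S_4$ & $2,7,7,23,23$ & $9,\ 17$, or $\geq25$\\
$(2,13,1)$ & $A_4$ & $3,3,4$ & $\geq13$\\
$(2,17,1)$ & $S_3$ & $2,2$ & $\geq9$\\
$(3,49,7)$ & $D_{14}$ & $13,13,13,27$ & $8$, or $\geq29$\\
$(3,49,8)$ & $S_4$ & $7$ & $13$, or $\geq27$\\
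$(3,81,3)$ & $D_{18}$ & $8,17,17,17$ & $19$, or $\geq37$\\
$(4,725,1)$ & $A_5$ & $11,11,29$ & $16,\ 19,\ 25$, or $\geq31$ and $\neq59$\\
$(4,1957,1)$ & $A_4$ & $3$ & $7$, or $\geq13$\\
$(4,2777,1)$ & $S_3$ & $2$ & $\geq8$\\
\bottomrule
\end{tabular}
\medskip
\caption{The exceptional algebras. Here $U=N_{B^\times}(\fO)/K^\times$, and $\Sigma(B)$ consists of all split primes of the listed norms.}\label{tab}
\end{table}

\begin{corABC}\label{C}
Let $\fO\subseteq B$ be a maximal order of class number one. For every split prime $\fp$, some lattice commensurable with $\Gamma_{\fO,\fp}$ acts simply transitively on $\cT(K_\fp)$. It can be chosen to be a congruence lattice in all cases except exactly three:
\[
 (3,49,8),\ N\fp=7;\qquad (4,1957,1),\ N\fp=3;\qquad (4,2777,1),\ N\fp=2.
\]
\end{corABC}

Finally, we show that Theorem~\ref{A} does not extend to products of trees, and that Theorem~\ref{B} does not extend to all transitive groups, even with finitely many primes removed.

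\begin{thmABC}\label{D}
\leavevmode
\begin{enumerate}
\item For each $B$ in Table~\ref{tab} there is a finite set $\Sigma'$ of split primes such that, for $S\supseteq\Sigma'$, no lattice commensurable with $\Gamma_{\fO,S}$ is simply transitive, congruence or not. For $(2,17,1)$ one can take $\Sigma'=\Sigma(B)$.
\item Let $K$ be the maximal real subfield of $\bQ(\zeta_{21})$, let $B=(-1,-1)_K$, and let $\fO$ be a maximal order containing the Hurwitz order. Then $\Gamma_{\fO,\fp}$ is transitive for a set of primes $\fp$ of density $1/2$. However, for no $S$ is there a simply transitive congruence lattice commensurable with $\Gamma_{\fO,S}$.
\end{enumerate}
\end{thmABC}

All split primes of $(3,49,8)$ are odd, so the failure in (1) is not a dyadic phenomenon. We do not rule out non-congruence lattices for every $S\supseteq\Sigma(B)$ with $\#S\geq2$. That would follow from Theorem~\ref{B} and the congruence subgroup property conjectured by Serre, which we do not use.

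We take from the Magma computations of \cite[Appendix A]{MY} the unit groups of the $49$ algebras and the existence of the complementary triples listed there. Those triples give all $S$ for $37$ algebras, and for one tree they leave five pairs $(B,\fp)$ undecided. What is new in Theorem~\ref{B} is the construction of the missing lattices and the whole non-existence statement. Neither needs a computer.

Section~\ref{sec:pre} collects background. Section~\ref{sec:tree} proves Theorem~\ref{A} by adapting the classical construction of free subgroups in graphs of finite groups \cite[II.2.6]{Se}. Section~\ref{sec:new} constructs the new congruence lattices, and Section~\ref{sec:obs} completes the proof of Theorem~\ref{B}. Section~\ref{sec:limits} proves Theorem~\ref{D}.

We close the introduction with a small counterexample to Lubotzky's question. Let $\fO$ be a maximal order of $(-1,-7)_\bQ$ containing $i$. It has class number one, and $\Gamma_{\fO,2}$ is transitive on $\cT(\bQ_2)$ with stabilizer $\langle i\rangle\cong C_2$. A simply transitive subgroup would have index $2$. It would then contain the class of $(1+i)^2=2i$, which fixes a vertex.

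\begin{nota}
For a prime $v$ of $K$, let $q_v$ be its norm and $\fo_v$ the completion of $\fo_K$. Let $\fD$ be the discriminant of $B$, and $\Ram_f(B)$ the set of its prime divisors. A superscript $1$ denotes elements of reduced norm one. We write $C_m$ for the cyclic group of order $m$ and $D_m$ for the dihedral group of order $2m$.
\end{nota}

\section{Quaternion preliminaries}\label{sec:pre}

\subsection{Orders and lattices}
Let $\fE\subseteq B$ be an Eichler order of square-free level $\fn$ prime to $S$, and set
\[
 N_{\fE,S}=N_{B^\times}(\fE[1/S])/K^\times,\qquad \Gamma^1_{\fE,S}=\fE[1/S]^1/\{\pm1\}.
\]
We use the following standard facts. See \cite[Chapters 23, 28]{Vo} for the first two, and \cite{Bo} and \cite[Section 3]{MV} for the third.
\begin{itemize}
\item[(F1)] (Strong approximation.) The group $B^1$ is dense in the restricted product of the $B_v^1$ over the primes $v\notin S$. Hence $\fE[1/S]^1$ is dense in $\prod_{v\notin S}\fE_v^1$, and $\Nrd(\fE[1/S]^\times)$ is the group of totally positive $S$-units.
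\item[(F2)] The reduced norm embeds $N_{\fE,S}/\Gamma^1_{\fE,S}$ in the group of totally positive square classes of $K$ with even valuation at all $v\notin S$ not dividing $\fD\fn$.
\item[(F3)] Every lattice in $\prod_{\fp\in S}\PGL_2(K_\fp)$ commensurable with $\Gamma_{\fO,S}$ lies in $N_{\fE,S}$ for some such $\fE$.
\end{itemize}
We call such a lattice \emph{congruence} if it contains the image of $\{\alpha\in\fO[1/S]^1:\alpha\equiv1\bmod\fa\}$ for some nonzero ideal $\fa$. This does not depend on $\fO$. It is the weakest of the usual definitions, so our non-existence results hold for the others too. The lattices constructed for Theorem~\ref{B} contain a full principal congruence subgroup of $\Gamma_{\fO,S}$.

Suppose that $\fO$ is maximal of class number one. Then $K$ has narrow class number one, and all maximal orders of $B$ are conjugate. We write
\[
 N_S=N_{\fO,S}=\Gamma_{\fO,S\cup\Ram_f(B)},\qquad U=N_\emptyset,\qquad \Gamma_\emptyset=\fO^\times/\fo_K^\times=\fO^1/\{\pm1\}.
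\]
By \cite[Section 3]{MY}, the groups $N_S$ and $\Gamma_{\fO,S}$ are transitive on $\cT_S$, with stabilizers $U$ and $\Gamma_\emptyset$. Moreover, $[\Gamma_{\fO,T}:\Gamma_\emptyset]=2^{\#T}$ for $T\subseteq\Ram_f(B)$.

The norms in Table~\ref{tab} come from factoring small rational primes. The cubic fields there are the real subfields of $\bQ(\zeta_7)$ and $\bQ(\zeta_9)$. The quartic fields are defined by $x^4-x^3-3x^2+x+1$, $x^4-4x^2-x+1$ and $x^4-x^3-4x^2+x+2$, whose discriminants are $725$, $1957$ and $2777$.

\subsection{Ramified primes}
Let $v\mid\fD$. Then $\fO_v=\fo'\oplus\fo'\Pi$, where $\fo'/\fo_v$ is unramified quadratic, $\Pi^2=\pi$ is a uniformizer of $K_v$, and $\Pi c=\bar c\,\Pi$ for $c\in\fo'$. Put $\fP=\Pi\fO_v$ and $R_k=\fO_v^1\cap(1+\fP^k)$. The quotient of $B_v^\times/K_v^\times$ by the image of $1+\fP$ is $D_{q_v+1}$, and $\fO_v^1/R_1\cong C_{q_v+1}$.

For $x\equiv1+a\Pi^k\bmod\fP^{k+1}$, the \emph{leading coefficient} $a$ identifies $R_k/R_{k+1}$ with $\bF_{q_v^2}$ when $k$ is odd, and with the trace-zero elements of $\bF_{q_v^2}$ when $k$ is even \cite{Ri}.

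\subsection{Regular actions}
The next lemma restates the principle behind the complementary triples of \cite{MY} in terms of permutations.

\begin{lem}\label{reg}
Let $\Delta$ act transitively on a set, with finite stabilizer $W$. A subgroup $\Lambda\leq\Delta$ is simply transitive if and only if $W$ is simply transitive on $\Delta/\Lambda$. Hence such a subgroup exists if and only if the regular action of $W$ extends to $\Delta$.
\end{lem}

\begin{proof}
Both conditions say that $\Delta=W\Lambda$ and $W\cap\Lambda=1$.
\end{proof}

\begin{lem}\label{root}
Let $\sigma$ be a fixed-point-free permutation of a finite set $X$, of prime order $\ell$. If $\sigma$ is an $\ell$-th power in $\Sym(X)$, then $\ell^2\mid\#X$.
\end{lem}

\begin{proof}
If $\tau^\ell=\sigma$, then every cycle of $\tau$ has length $\ell^2$.
\end{proof}

\section{Simply transitive subgroups on a single tree}\label{sec:tree}

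\begin{lem}\label{inv}
If $g\in\PGL_2(F)$ has order $2^k\geq4$ and inverts an edge of $\cT(F)$, then $F$ is a finite extension of $\bQ_2$.
\end{lem}

\begin{proof}
In characteristic $2$, the group $\PGL_2$ has no element of order $4$. So the eigenvalue ratio of $g$ is a primitive $2^k$-th root of unity $\zeta$, and
\begin{equation}\label{eq:tr}
 \operatorname{tr}(g)^2/\det(g)=2+\zeta+\zeta^{-1}\neq0.
\end{equation}
The left side has odd valuation because $g$ inverts an edge. The right side is integral and divides $2$, so the residue characteristic is $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
An element of order $4$ fixes a vertex or inverts an edge. So the last assertion follows from Lemma~\ref{inv}.

Suppose that $\Lambda\leq\Gamma$ is simply transitive and $g\in\Gamma$ has order $4$. Then $g^2$ fixes a vertex, so it is conjugate into $U$ and has no fixed point on $\Gamma/\Lambda$. Lemma~\ref{root} gives $4\mid\#U$.

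Conversely, assume the condition of the theorem. We extend the regular action of $U$ on $X=U$ to $\Gamma$. Apply Bass--Serre theory \cite[I.5]{Se} to the barycentric subdivision of $\cT(F)$. It shows that $\Gamma$ is obtained from $U$ by one operation for each orbit of edges:
\begin{enumerate}
\item if the edge is not inverted, we adjoin a stable letter conjugating one subgroup of $U$ onto another;
\item if the edge is inverted, we amalgamate its stabilizer $E'$ along the subgroup $E=E'\cap U$, which has index $2$ in $E'$.
\end{enumerate}
There are no further relations, so we may treat each orbit separately.

Two free actions of a finite group on $X$ are conjugate in $\Sym(X)$. This provides the stable letters in (1). It also shows that in (2) we need only find an $E'$-set of size $\#U$ on which $E$ acts freely. If $[U:E]$ is even, take $[U:E]/2$ copies of $E'$. If $E'\setminus E$ contains an involution $s$, take $[U:E]$ copies of $E'/\langle s\rangle$.

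Suppose that neither case holds. Let $P'$ be a Sylow $2$-subgroup of $E'$. Then $P=P'\cap E$ is a Sylow $2$-subgroup of $U$, and every element of $P'\setminus P$ has order at least $4$. By Lemma~\ref{inv}, $F$ is a finite extension of $\bQ_2$, so $P'$ is cyclic or dihedral. It is not generated by involutions, so it is cyclic. As $\Gamma$ has an element of order $4$, our assumption shows that $P$ is cyclic of order at least $4$.

Let $t$ be the involution in $P$, and let $z$ be any vertex fixed by $t$. The stabilizer $\Gamma_z$ is isomorphic to $U$, so $t=h^2$ for some $h\in\Gamma_z$. Now $h$ acts on the neighbors of $z$ through $\PGL_2$ of the residue field, which has no element of order $4$. Hence $t$ fixes all neighbors of $z$. By connectedness $t$ fixes the whole tree, a contradiction.
\end{proof}

\begin{cor}\label{dyadic}
Let $\fO\subseteq B$ be maximal of class number one, and let $\fp$ be a split prime. Then $\Gamma_{\fO,\fp}$ has no simply transitive subgroup if and only if $\fp=2\fo_K$ and $(n,d_K,D)$ is one of
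\[
 (1,1,3),\ (1,1,7),\ (3,49,7),\ (3,49,43),\ (3,81,3),\ (3,81,19),\ (3,321,3).
\]
\end{cor}

\begin{proof}
The square of an element of order $4$ fixes a vertex, so failure requires $\#\Gamma_\emptyset\equiv2\bmod4$. By \cite[Appendix A]{MY}, this leaves the listed algebras and $(2,5,44)$, $(2,13,12)$, $(2,17,1)$, $(4,2777,1)$. All of them have odd $d_K$.

By \eqref{eq:tr}, an element of order $4$ has reduced norm in $2K^{\times2}$. So it can lie in $\Gamma_{\fO,\fp}$ only if $\fp=2\fo_K$. Conversely, $\fO$ contains $i$ with $i^2=-1$, and if $\fp=2\fo_K$, then $1+i$ has order $4$ in $\Gamma_{\fO,\fp}$. The ideal $2\fo_K$ is a prime at which $B$ splits for the seven listed labels, and not for the other four.
\end{proof}

\section{New congruence lattices}\label{sec:new}

In this section and the next, $\fO$ is maximal of class number one.

\subsection{Stabilizers of edges}
Our first lattices come from the normalizer of a non-maximal Eichler order.

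\begin{prop}\label{edge}
Let $v$ be a prime of norm $29$ for $(2,5,1)$ or $(4,725,1)$, of norm $13$ for $(3,49,7)$, or of norm $17$ for $(3,81,3)$. If $v\notin S$, there is a simply transitive congruence lattice commensurable with $\Gamma_{\fO,S}$.
\end{prop}

\begin{proof}
Put $q=q_v$. In each case $\#U=2(q+1)$, which is prime to $q$. So $U$ embeds in $\PGL_2(\bF_q)$, and its point stabilizers on $\mathbb P^1(\bF_q)$ are cyclic of order dividing $q-1$. In $A_5$, $D_{14}$ and $D_{18}$ respectively, such a subgroup has order at most $2$. Hence $U$ is transitive on the neighbors of the base vertex of $\cT(K_v)$.

It follows that $N_{S\cup\{v\}}$ is transitive on pairs consisting of a vertex of $\cT_S$ and an oriented edge of $\cT(K_v)$. Let $\Delta$ be the stabilizer in $N_{S\cup\{v\}}$ of an unoriented edge. Then $\Delta$ is commensurable with $N_S$ and transitive on $\cT_S$, and its vertex stabilizer $W$ has order $4$.

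For $q=29$ and $q=13$, the edge stabilizer in $\PGL_2(K_v)$ maps onto $D_{q-1}$ with pro-$q$ kernel, and $D_{q-1}$ maps onto $D_4$ with kernel of odd order. For $q=17$, use instead the ramified prime $w$ of norm $3$, where $B_w^\times/K_w^\times$ maps onto $D_4$ with pro-$3$ kernel. In each case we get a congruence homomorphism $\Delta\to D_4$ that is injective on $W$. Choose an involution of $D_4$ outside the image of $W$. The preimage of the group it generates is simply transitive by Lemma~\ref{reg}.
\end{proof}

\subsection{A dyadic complement}
For $(3,148,2)$, the minimal triples of \cite{MY} all use a split prime. We find a complement at a higher power of the ramified prime.

\begin{prop}\label{148}
Let $B$ be the algebra $(3,148,2)$ and $v$ its ramified prime. Then $G=B_v^\times/K_v^\times$ has an open subgroup $L$ of index $24$ meeting $U\cong S_4$ trivially. Hence $N_S\cap L$ is a simply transitive congruence lattice for every $S$.
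\end{prop}

\begin{proof}
Here $v(2)=3$ and $q_v=2$. Since $\Gamma_\emptyset\cong A_4$, we may write $B=(-1,-1)_K$ with $U$ generated by $V=\{1,i,j,ij\}$, $\omega=(-1+i+j+ij)/2$ and $i-j$. We take $\fo'=\fo_v[\omega]$ and $\Pi=(i-j)/\varpi$, for a uniformizer $\varpi$ of $K_v$.

Let $G_1\leq G$ be the image of $1+\fP$, and let $G_2=G_1\rtimes\langle\Pi\rangle$. Then $[G:G_2]=3$ and $U\cap G_2=V\rtimes\langle\Pi\rangle$. We have $-1\in R_4$, and we identify subgroups of $\fO_v^1$ containing $-1$ with their images in $G$. Since $i-1$, $j-1$ and $ij-1$ have reduced norm $2$, the group $V$ maps isomorphically onto $R_3/R_4\cong\bF_4$.

For $g=1+\pi c+w\Pi$ with $c,w\in\fo'$, we have
\[
 \trd(g)\equiv\pi\Tr(c),\qquad \Nrd(g)\equiv1+\pi(\Tr(c)+w\bar w)\pmod{\pi^2}.
\]
Thus $\Tr(c)+w\bar w$ and $\Tr(w)$, taken modulo $\pi$, are homomorphisms $1+\fP\to\bF_2$. Their sum
\[
 \varepsilon(g)=\Tr(c)+w\bar w+\Tr(w)
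\]
vanishes on scalars and is invariant under conjugation by $\Pi$. Extend it to $G_2$ by $\varepsilon(\Pi)=1$, and put $J=\ker\varepsilon$ and $J_1=J\cap G_1$. Then $[G:J]=6$ and $U\cap J=V$. Also $[J:J_1]=2$, because $\varepsilon(1+\pi\omega)=1$. It remains to find an open complement to $V$ in $J$.

Let
\[
 H=\{x\in\fO_v^1: x\equiv1\text{ or }1+\pi+\pi\Pi\pmod{\pi^2}\}.
\]
This is an open subgroup of $J_1$, it is normal in $G_2$, and $H\cap R_3=R_4$. We claim that it contains all squares of $J_1$. The square of $g$ is represented by the norm-one element
\[
 g^2/\Nrd(g)=-1+\trd(g)g/\Nrd(g)\equiv1+\pi\Tr(c)(1+w\Pi)\pmod{\pi^2}.
\]
If $\Tr(c)\equiv0\bmod\pi$, this lies in $H$. Otherwise $\varepsilon(g)=0$ gives $w\bar w+\Tr(w)=1$ in $\bF_2$. This forces $w\equiv1\bmod\pi$, and the claim follows.

So $A=J_1/H$ is a finite $\bF_2[J/J_1]$-module, and $V$ embeds in it as the submodule $\overline V=R_3H/H\cong\bF_4$. An element $\tau\in J\setminus J_1$ acts on $\overline V$ by the Frobenius. Hence $\overline V$ is a free module, and therefore an injective one. Write $A=\overline V\oplus C$ as modules.

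The $\overline V$-component of $\tau^2$ is fixed by $\tau$, so it lies in $(1+\tau)\overline V$. After multiplying $\tau$ by an element of $V$, we may assume that $\tau^2\in C$. Then $C\cup\tau C$ is a complement to $\overline V$ in $J/H$, and its preimage is the required group $L$. The last assertion follows from Lemma~\ref{reg}.
\end{proof}

\begin{proof}[Proof of existence in Theorem~\ref{B}]
By \cite[Section 5]{MY}, a complementary triple gives a simply transitive congruence subgroup of $N_S$ whenever $S$ is prime to its complementary ideal. We now read \cite[Appendix A]{MY}.

Suppose that $B$ is not in Table~\ref{tab}. Then $\Gamma_\emptyset=1$, or some complementary ideal is a ramified prime, or $B$ is $(3,148,2)$. The last case is Proposition~\ref{148}.

Suppose that $B$ is in Table~\ref{tab}, and let $v\in\Sigma(B)\setminus S$. Then either there is a complementary ideal whose only split prime divisor is $v$, or $v$ is as in Proposition~\ref{edge}.
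\end{proof}

\section{Congruence obstructions}\label{sec:obs}

\subsection{Transitive normalizers}
We first bound the level in (F3). No congruence hypothesis is needed for this.

\begin{lem}\label{level}
Let $B$ be in Table~\ref{tab}, and let $S\supseteq\Sigma(B)$. Suppose that $N_{\fE,S}$ is transitive on $\cT_S$, with stabilizer $W$. After conjugation by $B^\times$, one of the following holds:
\begin{enumerate}
\item $\fE=\fO$ and $W=U$;
\item $U\cong A_5$ and $\fn$ is a prime of norm $9$ or $19$. Then $\#W$ is $12$ or $6$ respectively, and a subgroup of index $2$ in $W$ lies in $\Gamma^1_{\fE,S}$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $\fE\subseteq\fO$. Let $T$ be the set of primes dividing $\fn$, and let $r=\#T$. Then $N_{\fE,S}$ is the stabilizer in $N_{S\cup T}$ of an $r$-cube of $\cT_T$. By (F1), $N_{S\cup T}$ is transitive on these cubes. By hypothesis, it is then transitive on pairs consisting of a vertex of $\cT_S$ and an $r$-cube. So $N_T$ is transitive on $r$-cubes, with stabilizer $W$. It is also transitive on the vertices of $\cT_T$, with stabilizer $U$.

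Count the $N_T$-orbits of incident vertex--cube pairs in two ways, weighting each by the reciprocal of the order of its stabilizer. This gives
\[
 \#U=\#W\prod_{v\in T}\frac{q_v+1}{2}.
\]
If $r\geq2$, Table~\ref{tab} shows that the product exceeds $\#U$, unless $U\cong A_5$ and the norms are $9$ and $19$. There the product is $50$, which does not divide $60$. So $r\leq1$.

Suppose that $\fn=v$ is prime, and let $a$ be a totally positive generator of $\fD v$. The field $K(\sqrt{-a})$ embeds in $B$. All maximal orders are conjugate, so $\fO$ contains a square root of $-a$. It is an involution in $N_T$ whose norm has odd valuation at $v$, so it inverts an edge. Hence $N_T$ is transitive on oriented edges, and $q_v+1$ divides $\#U$. By Table~\ref{tab}, $U\cong A_5$ and $q_v\in\{9,19\}$. Finally, $W\cap U$ has index $2$ in $W$, and $U=\fO^1/\{\pm1\}$.
\end{proof}

\subsection{Local factors}\label{sec:local}
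In this subsection $B$ is any totally definite algebra. Let $\Lambda\leq\Delta=N_{\fE,S}$ be a simply transitive congruence lattice. Write $\Gamma^1=\Gamma^1_{\fE,S}$ and $X=\Delta/\Lambda$, and let $\rho:\Delta\to\Sym(X)$ be the action. A vertex stabilizer $W\leq\Delta$ acts regularly on $X$.

Principal congruence subgroups of $\Gamma^1$ are normal in $\Delta$, so one of them lies in $\ker\rho$. By (F1), the action of $\fE[1/S]^1$ extends continuously to $\prod_{v\notin S}\fE_v^1$. By density, the extension is compatible with conjugation by $\Delta$.

Let $M_v$ be the image of $\fE_v^1$ in $\Sym(X)$, and call $v$ \emph{active} if $M_v\neq1$. The groups $M_v$ commute with one another and generate $\rho(\Gamma^1)$. Each is normal in $\rho(\Delta)$, so its orbits have a common size dividing $\#X$. If $v$ is the only active prime, then $\fE[1/S]^1$ acts through its embedding in $\fE_v^1$.

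Recall that every finite continuous quotient of $\SL_2(\fo_v)$ is perfect when $q_v\geq4$.

\begin{lem}\label{split}
Let $v\nmid\fD\fn$ be active, with norm $q\geq7$ and residue characteristic $p$. Suppose that $\#X\leq60$ and that the $p$-part of $\#X$ is at most $5$. Then each point stabilizer in $\SL_2(\fo_v)$ lies in the preimage of a maximal subgroup of $\PSL_2(\bF_q)$ whose index $d$ divides $\#X$. Either $d=q+1$, or $(q,d)$ is one of
\[
 (7,7),\ (8,28),\ (8,36),\ (9,6),\ (9,15),\ (11,11),\ (11,55),\ (19,57).
\]
\end{lem}

\begin{proof}
Choose a maximal subgroup containing the stabilizer. Its index $d$ divides $\#X$. If it does not contain the kernel of reduction modulo $v$, then this pro-$p$ group is transitive on its cosets. So $d$ is a power of $p$, and $d\leq5$. By perfectness, $\SL_2(\fo_v)$ then maps onto $A_5$. This is impossible, since its only non-abelian composition factor is $\PSL_2(\bF_q)$.

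So the maximal subgroup contains that kernel. It also contains $-1$, as there is no subgroup of index $2$. The possible indices are read off from Dickson's classification \cite{Ki}.
\end{proof}

\subsection{The eleven algebras}

\begin{proof}[Proof of non-existence in Theorem~\ref{B}]
Let $S\supseteq\Sigma(B)$, and suppose that a simply transitive congruence lattice $\Lambda$ exists. By (F3), we are in the situation of Section~\ref{sec:local}, with $\fE$ as in Lemma~\ref{level}.

The $p$-part of $\#X$ exceeds $5$ only when $(\#X,p)$ is $(24,2)$, $(28,7)$ or $(36,3)$. In those cases the unique prime above $p$ divides $\fD$ or lies in $\Sigma(B)$. So Lemma~\ref{split} applies to every active $v\nmid\fD\fn$ with $q_v\geq7$. We combine it with the last column of Table~\ref{tab} to list the primes that can be active, and reach a contradiction in each case.

\smallskip\noindent\emph{Case 1: $U\cong S_3$.}
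All $M_v$ are perfect, so $\Gamma^1$ acts by even permutations. But $U\leq\Gamma^1$, and an involution of $U$ acts as a product of three transpositions.

\smallskip\noindent\emph{Case 2: $U\cong A_4$.}
No prime is active, so $U\leq\Gamma^1$ acts trivially.

\smallskip\noindent\emph{Case 3: $(2,8,1)$.}
Only the prime $v$ of norm $9$ can be active, with $d=6$. Since $U\leq\Gamma^1$, the group $M_v$ is transitive on $24$ points. A point stabilizer therefore has index $4$ in the preimage of $A_5\leq\PSL_2(\bF_9)$. That preimage is an extension of $\SL_2(\bF_5)$ by a normal pro-$3$ group, so it has no transitive action on four points.

\smallskip\noindent\emph{Case 4: $(3,49,8)$.}
Only the ramified prime $v$ can be active. Let $\omega\in\fO^1$ have order $3$. The unramified quadratic extension $K_v(\omega)$ contains the ninth roots of unity, and they have norm one because $q_v+1=9$. So $\omega$ is a cube in $\fO_v^1$. Lemma~\ref{root} gives $9\mid24$.

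\smallskip\noindent\emph{Case 5: $U\cong A_5$ and $\fE=\fO$.}
The active primes have norm $9$ or $19$, and $\rho(\Gamma^1)$ is perfect and transitive on $60$ points.

Suppose that $v$ is active of norm $19$. The orbits of $M_v$ have size $20$ or $60$. A perfect group cannot permute three orbits transitively, so $M_v$ is transitive. A point stabilizer has index $3$ in the preimage of a Borel subgroup, and this preimage is its normalizer. So the centralizer of $M_v$ in $\Sym(X)$ has order $3$. The other factors are perfect, hence trivial. Since $9\mid q_v-1$, an element of order $3$ in $\fO^1$ is a cube in $\SL_2(\fo_v)$. Lemma~\ref{root} gives $9\mid60$.

So the only active prime is $v=3\fo_K$, of norm $9$, and $\SL_2(\fo_v)/\{\pm1\}$ acts on $X$. All involutions of this group are conjugate, since their lifts are diagonalizable. Those in $U$ have no fixed points, so a Sylow $2$-subgroup acts freely. This gives $8\mid60$.

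\smallskip\noindent\emph{Case 6: $\fn$ has norm $19$.}
Here $\#X=6$. Besides $\fn$, only a prime $v$ of norm $9$ can be active. If it is, then $M_v=A_6$ acts through $\PSL_2(\bF_9)$. An involution of $W$ acts as an odd permutation, so $\rho(\Delta)=S_6$. But $\Delta$ acts on $M_v$ by conjugation through $\PGL_2(\bF_9)$, so $S_6$ embeds in $\PGL_2(\bF_9)$. Both groups have order $720$, and only the second has an element of order $10$.

So $\fn$ is the only active prime. Let $\omega\in\fE[1/S]^1$ have order $3$ and represent an element of $W$. It has a cube root of norm one in $\fo_\fn[\omega]\cong\fo_\fn\times\fo_\fn$. Lemma~\ref{root} gives $9\mid6$.

\smallskip\noindent\emph{Case 7: $(1,1,7)$, $(3,49,7)$, or $\fn$ has norm $9$.}
Here $\#X$ is $4$, $28$ or $12$, and $W$ contains the class of some $i\in\fE[1/S]^1$ with $i^2=-1$. Let $v$ be the unique prime dividing $\fD\fn$.

We claim that no other prime $w$ is active. For $\#X=4$, this holds because $M_w$ is perfect and $S_4$ is solvable. Otherwise Lemma~\ref{split} leaves only $q_w=8$, with $M_w=\PSL_2(\bF_8)$ acting primitively on $28$ points. Its centralizer is trivial, so $w$ would be the only active prime and $\rho(i)\in M_w$. But the involutions of $\PSL_2(\bF_8)$ are conjugate and a point stabilizer has order $18$, so $i$ would fix a point. This proves the claim.

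The group $\fE_v^1$ is an extension of $C_8$ by a normal pro-$p$ group with $p$ odd. Write $i=c^2$, where $c$ generates a Sylow $2$-subgroup. Then $c$ acts as a product of $\#X/4$ cycles of length $4$, which is odd. Hence every element of $\fE_v^1$ mapping to a generator of $C_8$ acts as an odd permutation.

Put $a=3$ in the first two cases. In the third, $K=\bQ(\sqrt5)$, and we put $a=(5+\sqrt5)/2$. Since $S\supseteq\Sigma(B)$, the element $a$ is a totally positive $S$-unit. It is not a square modulo $v$. By (F1), $a=\Nrd(\gamma)$ for some $\gamma\in\fE[1/S]^\times$.

If $v\mid\fD$, then $\gamma$ reduces to a non-square $z\in\bF_{49}^\times$, and $\gamma^2/a$ reduces to $z^{-6}$. If $v=\fn$, then $\gamma$ reduces to $(x,y)\in\bF_9^\times\times\bF_9^\times$ with $xy$ a non-square, and $\gamma^2/a$ reduces to $(x/y,y/x)$. In both cases $\gamma^2/a$ maps to a generator of $C_8$. So it acts as an odd permutation. But it acts as $\rho(\gamma)^2$, which is even.

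\smallskip\noindent\emph{Case 8: $(3,81,3)$.}
Only the ramified prime $v$ can be active. Let $\zeta\in\fO^1$ have order $9$. Then $\zeta\in R_1$, and $\zeta^3\in R_3$ because $\Nrd(\zeta^3-1)=3$ has valuation $3$. The orbits of the normal pro-$3$ group $R_1$ have a common size dividing $36$, and $\langle\zeta\rangle$ acts freely. So a point stabilizer $H$ has index $9$ in $R_1$. We show that $R_3\leq H$, so that $\zeta^3$ fixes a point.

Let $x\in R_1$ and $y\in R_k$ have leading coefficients $a$ and $b$. Their commutator lies in $R_{k+1}$. Its leading coefficient is $a\bar b-\bar ab$ for odd $k$, and $-2ab$ for even $k$. These values fill $R_{k+1}/R_{k+2}$, so the $R_k$ form the closed lower central series of $R_1$. A Sylow $3$-subgroup of $S_9$ has class $3$, so $R_4\leq H$.

If $H\leq R_2$, then $H=R_2$ by comparing indices, and we are done. Otherwise choose $x\in H$ with leading coefficient $a\neq0$ in $R_1/R_2$. As $R_2$ is the commutator subgroup, $HR_2\neq R_1$. So $H$ has index at most $3$ in the pro-$3$ group $HR_2$, and is normal in it. Hence $H$ contains $x^3$ and the commutators of $x$ with $R_2$.

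These elements lie in $R_3$. Since $3\in\fP^6$, the leading coefficient of $x^3$ is $a\bar aa=\pm a$. The commutators give $-2ab$ with $b$ of trace zero, and a nonzero such $b$ is not in $\bF_3$. Together they span $R_3/R_4=\bF_9$, so $R_3\leq H$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
The three pairs are the rows of Table~\ref{tab} with $\#\Sigma(B)=1$. In each of them, $\Gamma_{\fO,\fp}$ has a simply transitive subgroup by Corollary~\ref{dyadic}.
\end{proof}

\section{Products of trees and larger class numbers}\label{sec:limits}

\subsection{Products of many trees}
We use the following theorem of Margulis \cite{Ma80}: every non-central normal subgroup of $B^1$ is the preimage of an open normal subgroup of $\prod_{v\mid\fD}B_v^1$.

\begin{proof}[Proof of Theorem~\ref{D}(1)]
For $m\geq60$, let $S(m)$ be the set of split primes of norm at most $m$. Let $Y_m$ be the set of homomorphisms $N_{S(m)}\to\Sym(U)$ extending the regular action of $U$. It is finite, because $N_{S(m)}$ is finitely generated.

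Suppose that some $S\supseteq S(m)$ admits a simply transitive lattice. By (F3) and Lemma~\ref{level}, a conjugate of it lies in $N_S$. Then $Y_m\neq\emptyset$ by Lemma~\ref{reg}. So it suffices to show that some $Y_m$ is empty.

If not, the inverse limit of the $Y_m$ is non-empty, and the regular action of $U$ extends to $\bigcup_mN_{S(m)}=B^\times/K^\times$. By Margulis' theorem, the elements of $B^1$ close enough to $1$ at the ramified primes act trivially. A point stabilizer in $N_{S(60)}$ is then a simply transitive congruence lattice. This contradicts Theorem~\ref{B}.

For $(2,17,1)$ and $S\supseteq\Sigma(B)$, Lemma~\ref{level} again reduces us to subgroups of $N_S$. Choose $i\in\fO^1$ with $i^2=-1$. Since $2$ is an $S$-unit, the class of $i$ is the square of $1+i\in N_S$. By Lemma~\ref{root}, a simply transitive subgroup would give $4\mid6$.
\end{proof}

\subsection{A sextic example}
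For a lattice $\Delta$ acting on $\cT_S$, let $\mu(\Delta)=\sum1/\#\Delta_x$, summed over representatives $x$ of the vertex orbits. Passing to a subgroup multiplies $\mu$ by the index. The mass formula for $B^1$ \cite{Vi,Pr} states that
\begin{equation}\label{eq:mass}
 \mu(\Gamma^1_{\fE,S})=2^{\#S}\cdot2^{1-[K:\bQ]}\,|\zeta_K(-1)|\prod_{v\mid\fD}(q_v-1)\prod_{v\mid\fn}(q_v+1).
\end{equation}
The transitivity proved below reflects the Hermite property of $\fO$. Orders with this property are classified in \cite{HM,SV}.

\begin{proof}[Proof of Theorem~\ref{D}(2)]
The field $\bQ(\zeta_{21})=K(\sqrt{-3})$ has class number one \cite[Theorem 11.1]{Wa} and is unramified over $K$ at all finite primes. So it is the narrow Hilbert class field of $K$. Thus $K$ has class number $1$ and narrow class number $2$, and the totally positive units form two square classes.

There is one prime $\fp_7$ of norm $7$, and all others have norm at least $27$. The prime $2$ is inert of degree $6$, so $\fD=\fo_K$. Factoring $\zeta_K$ into the zeta function of the cubic subfield and three Dirichlet $L$-functions gives
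\[
 \zeta_K(-1)=\left(-\tfrac1{21}\right)(-4)\,|4+2\sqrt{-3}|^2=\tfrac{16}{3}.
\]
So \eqref{eq:mass} becomes $\mu(\Gamma^1_{\fE,S})=\frac16\,2^{\#S}\prod_{v\mid\fn}(q_v+1)$.

Let $\fp$ have a totally positive generator. Such primes have density $1/2$. By (F1), $[\Gamma_{\fO,\fp}:\Gamma^1_{\fO,\fp}]=4$, so $\mu(\Gamma_{\fO,\fp})=1/12$. The stabilizer $\fO^\times/\fo_K^\times$ contains $A_4$. It is not $A_5$, since $\sqrt5\notin K$. It is not $S_4$ by \eqref{eq:tr}, since $2K^{\times2}$ contains no unit. So it has order $12$, and there is only one orbit of vertices.

Now let $S$ be arbitrary. Suppose that $\Delta=N_{\fE,S}$ contains a simply transitive congruence lattice, and let $W$ be a vertex stabilizer in $\Delta$. Let $r$ be the number of primes dividing $\fn$. By (F2), $[\Delta:\Gamma^1_{\fE,S}]=2^{\#S+r+1-e}$ for some $e\geq0$. Since $\mu(\Delta)=1/\#W$, we get
\[
 2^e\,\#W\prod_{v\mid\fn}\frac{q_v+1}{2}=12.
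\]
So either $\fn=\fo_K$ and $\#W\in\{3,6,12\}$, or $\fn=\fp_7$ and $\#W=3$.

In the first case, no prime is active by Lemma~\ref{split}. An element of order $3$ in $W$ lies in $\Gamma^1_{\fE,S}$ by (F2), so it acts trivially on $X$. This is a contradiction.

In the second case, we show that $\#W$ is even. The prime $\fp_7$ splits in $K(\sqrt{-3})$, so it has a totally positive generator $a$. Choose $\beta\in B$ with $\beta^2=-a$. It inverts an edge at $\fp_7$ and fixes a vertex at every other prime, so it normalizes an Eichler order $\fE'$ of level $\fp_7$. This remains true if we conjugate $\fE'$ by a finite idele of $K(\beta)$.

Since $K(\beta)/K$ is ramified at $\fp_7$, the norms of these ideles represent both narrow classes. So we may assume that $\fE'$ and $\fE$ are conjugate by an idele whose norm has trivial narrow class. By strong approximation, $\fE'[1/S]$ and $\fE[1/S]$ are then conjugate under $B^\times$. Thus $\Delta$ contains a conjugate of $\beta$. This is an involution whose norm is a unit at $S$, so it fixes a vertex of $\cT_S$. This contradicts $\#W=3$.
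\end{proof}

\end{document}
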